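\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\RxNet}{\mathtt{RxNet}}
\newcommand{\Dynam}{\mathtt{Dynam}}
\newcommand{\SemiAlgRel}{\mathtt{SemiAlgRel}}
\newcommand{\maps}{\colon}
\newcommand{\rev}{\rightleftharpoons}
\newcommand{\define}[1]{{\bf \boldmath{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf A Synthesis Theorem for Open Reaction Networks\\}
\vspace{0.3cm}
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Baez and Pollard constructed a `black-boxing' functor that assigns to an open reaction network a semialgebraic relation between its boundary concentrations and flows. We ask which relations occur. First we show that their functor is full: every semialgebraic relation comes from a bimolecular network. Then we impose detailed balance, so that the network has no hidden source of free energy. Among smooth maps from concentrations to flows with a single zero, we determine exactly which are black boxes of such networks. They are the semialgebraic maps whose derivative at equilibrium is symmetric and positive definite, and which obey a `finite' strengthening of the second law of thermodynamics. Each is realized exactly, at all positive concentrations, by a bimolecular network with a unique nondegenerate steady state. The key step is to show that detailed balanced networks can compute every positive Nash function.
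\end{abstract}

\section{Introduction}
\label{sec:intro}

A reaction network becomes an open system when some of its species can be supplied or removed from outside. Take the network
\[ A \rev B \qquad 2B \rev 0 \]
with all rate constants equal to $1$, and feed in $A$ at a rate $I$. Under mass action kinetics the concentrations obey
\[ \frac{da}{dt} = b - a + I, \qquad \frac{db}{dt} = a - b - 2(b^2-1). \]
An experimenter who cannot see $B$ will only discover that in a positive steady state
\[ I = a + \frac{1 - \sqrt{17 + 8a}}{4}. \]
This is the chemical version of a current--voltage curve.

Baez and Pollard \cite{BP} called the passage from a network to such a relation `black-boxing'. They proved that the relation is always semialgebraic, and that it is given by a composite of symmetric monoidal functors
\[ \RxNet \longrightarrow \Dynam \stackrel{\blacksquare}{\longrightarrow} \SemiAlgRel \]
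from open reaction networks, through open dynamical systems, to semialgebraic relations. Their framework has since been developed using double categories \cite{Baez}. On the thermodynamic side, Avanzini, Freitas and Esposito \cite{AFE} have built a circuit theory in which chemical modules are known only through their current--concentration curves.

These works start with a network and find its behavior. Electrical engineers also have theorems going the other way, such as the theorem of Bott and Duffin \cite{BD} that every positive-real rational function is the impedance of a circuit of resistors, inductors and capacitors. Our aim is to supply converses of this kind for the black-boxing theorem.

The first, Theorem \ref{thm:full}, says that the composite functor above is full. So Baez and Pollard's conclusion is sharp: nothing beyond semialgebraicity is true of all black boxes. This remains so for bimolecular networks, and for positive concentrations. For nonnegative concentrations a sign condition appears.

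The networks that prove this have irreversible reactions, which amount to built-in batteries. The harder problem concerns `detailed balanced' networks, whose only source of free energy is their boundary. Suppose the black box of such a network is the graph of a smooth map $I = f(x)$, defined for all $x \in (0,\infty)^n$ and vanishing at just one point. Choose units so that this point is $\one = (1,\dots,1)$. Then:
\begin{itemize}
\item $f$ is semialgebraic;
\item $Df(\one)$ is symmetric and positive definite;
\item there is a finite set $N \subset \Z^n$ such that, for all $x \ne \one$, the vector $f(x)$ is interior to the cone spanned by those $\nu \in N$ with $\nu \cdot \log x > 0$.
\end{itemize}
The first condition comes from the black-boxing theorem. The symmetry in the second is Onsager reciprocity \cite{Onsager}. The third, if we allowed $N = \Z^n$, would be the second law of thermodynamics: $f(x) \cdot \log x > 0$. With $N$ finite it is strictly stronger.

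Our main result, Theorem \ref{thm:main}, is that these three conditions are also sufficient. For instance, some bimolecular detailed balanced network obeys
\[ I^5 + I = x - 1 \]
exactly, for all $x > 0$. The idea is to let the network manufacture its own catalysts, in just the right amounts. There are two difficulties. The machinery that does this must run on the power available at the boundary, which dwindles to nothing near equilibrium. It also draws a current of its own, which must be cancelled exactly.

In Section \ref{sec:full} we recall black-boxing and prove that it is full. In Section \ref{sec:db} we introduce detailed balanced networks and derive the three conditions. In Section \ref{sec:compute} we study the functions these networks can compute, and in Section \ref{sec:nash} we show that they are all the positive Nash functions. In Section \ref{sec:synthesis} we prove the synthesis theorem, along with an approximate version that allows conservation laws. Section \ref{sec:conclusions} compares these results with earlier work. Appendix \ref{sec:appendix} states the facts (A1)--(A7) that we need from real algebraic geometry.

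\section{The black-boxing functor is full}
\label{sec:full}

A \define{reaction network} will always come with rates. Thus it has a finite set $S$ of species and finitely many reactions $y \to y'$, where $y,y' \in \N^S$, each with a rate constant $k > 0$. Its vector field is
\[ v(c) = \sum_{y \to y'} k \, c^y \, (y' - y), \qquad c^y = \prod_{\sigma \in S} c_\sigma^{y_\sigma}. \]
It is \define{bimolecular} if each side of each reaction contains at most two molecules. An \define{open} reaction network $R \maps X \to Y$ is one equipped with maps $i \maps X \to S$ and $o \maps Y \to S$ from finite sets. We call $R$ \define{separated} if the combined map $X + Y \to S$ is injective. We write $\R_+ = (0,\infty)$, and use a lower-case letter for the concentration of the species named by the corresponding capital.

\begin{defn}
Let $\Omega$ be $\R$, $[0,\infty)$ or $\R_+$. The \define{black box} of $R \maps X \to Y$ over $\Omega$ is
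\[ \blacksquare_\Omega(R) = \{ (c \circ i, I, c \circ o, O) : \; c \in \Omega^S, \; v(c) + i_* I - o_* O = 0 \}. \]
Here $I \in \R^X$, $O \in \R^Y$, and $i_*, o_*$ denote summation over fibers.
\end{defn}

For $\Omega = \R$ this is the composite functor of \cite{BP}. Their proof of functoriality applies to the other two cases as well, since a function on a pushout $S +_Y S'$ has values in $\Omega$ just when its restrictions to $S$ and $S'$ do.

\begin{thm}
\label{thm:full}
Let $\Gamma \subseteq \Omega^X \times \R^X \times \Omega^Y \times \R^Y$.
\begin{itemize}
\item If $\Omega$ is $\R$ or $\R_+$, then $\Gamma = \blacksquare_\Omega(R)$ for some $R$ if and only if $\Gamma$ is semialgebraic.
\item If $\Omega = [0,\infty)$, then $\Gamma = \blacksquare_\Omega(R)$ for some separated $R$ if and only if $\Gamma$ is semialgebraic and every $(c,I,c',O) \in \Gamma$ has $I_x \le 0$ whenever $c_x = 0$, and $O_y \ge 0$ whenever $c'_y = 0$.
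\end{itemize}
In each case $R$ can be taken separated and bimolecular. In particular, the functors $\RxNet \to \SemiAlgRel$ and $\Dynam \to \SemiAlgRel$ are full.
\end{thm}

\begin{proof}
Black boxes are semialgebraic by (A1). The sign conditions hold because $v_\sigma(c) \ge 0$ when $c \ge 0$ and $c_\sigma = 0$.

For the converse we may assume $Y = \emptyset$, since an output is an input with the sign of its flow reversed. Using componentwise multiplication, let
\[ \Gamma' = \{ (c,p,m) \in (\Omega^X)^3 : \; (c, \, cm - p) \in \Gamma \}. \]
In all three cases our hypotheses ensure that $(c,p,m) \mapsto (c, cm-p)$ maps $\Gamma'$ onto $\Gamma$. By (A1), $\Gamma'$ is the projection of the solution set of some polynomial equations with extra real variables. Write each extra variable as a difference of two variables in $\Omega$. Then name all the monomials that occur, by a sequence of definitions $h = 1$ or $h = ab$ in which $h$ is new and $a,b$ are earlier variables. The new variables also lie in $\Omega$, and each equation now has the form
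\begin{equation}
\label{eq:linear}
\textstyle \sum_a \alpha_a a = \sum_a \beta_a a, \qquad \alpha_a, \beta_a \ge 0,
\end{equation}
where $a$ ranges over the variables.

Take a species for each variable, with the $C_x$ as inputs. For each definition take the reactions $0 \rev H$ or $A + B \rev H$. For each $x \in X$ take
\[ P_x \to P_x + C_x, \qquad M_x + C_x \to M_x. \]
For each equation \eqref{eq:linear} take three more species $Z,Z',Z''$ and the reactions
\[ A \stackrel{\alpha_a}{\longrightarrow} A + Z, \qquad A + Z \stackrel{\beta_a}{\longrightarrow} A, \]
\[ Z' \to 2Z', \qquad Z' + Z \to Z, \qquad 0 \to Z'', \qquad Z' + Z'' \to Z'. \]
Unmarked rate constants are $1$, and reactions with rate constant $0$ are omitted.

The defined species are changed only by the reversible reactions. Working backwards from the last one, their steady state equations say that each reversible reaction has zero net rate, which means that the definitions hold. The equations for $Z,Z',Z''$ are
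\[ \textstyle \sum_a \alpha_a a = z \sum_a \beta_a a, \qquad z'(1-z) = 0, \qquad z'z'' = 1, \]
and these can be solved in $\Omega$ exactly when \eqref{eq:linear} holds. The equation for $C_x$ becomes $I_x = c_x m_x - p_x$, and the remaining equations hold automatically. So the black box is $\Gamma$.
\end{proof}

\section{Detailed balanced networks}
\label{sec:db}

From now on concentrations are positive, $X = \{1,\dots,n\}$ with $n \ge 1$, and $Y = \emptyset$.

\begin{defn}
A network is \define{detailed balanced} if its reactions come in opposite pairs $y \rev y'$ and there is an \define{equilibrium} $q \in \R_+^S$ at which the two reactions in each pair have equal rates. If $\blacksquare_{\R_+}(R)$ is the graph of a map $f \maps \R_+^n \to \R^n$, we call $f$ the \define{characteristic} of $R$.
\end{defn}

A network with a characteristic must be separated. We call its input species \define{terminals}, and write $c = (x,z)$, where $x$ lists the concentrations of the terminals and $z$ those of the other, \define{internal}, species.

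Replacing $c_\sigma$ by $c_\sigma/q_\sigma$ and each rate constant $k$ by $kq^y$ changes no reaction rate. So we may assume the equilibrium is $\one$. Opposite reactions then share a rate constant, and
\[ -v(c) = \sum_{y \rev y'} k \, c^{y'} \, w_{y-y'}(c), \qquad \textrm{where } \; w_\nu(c) = (c^\nu - 1)\,\nu. \]
Note that $w_\nu(c) \cdot \log c \ge 0$ and $Dw_\nu(\one) = \nu\nu^T$.

It will help to allow more general coefficients. Let $\cS_n$ be the set of \define{subtraction-free} functions on $\R_+^n$: ratios of nonzero polynomials with nonnegative coefficients. This set is closed under addition, multiplication and division. For any integer $d \ne 0$, the fields $w_\nu$ and $w_{d\nu}$ differ by a subtraction-free factor.

\begin{defn}
A \define{circuit} with $n$ terminals is a vector field
\[ F = \sum_{\nu \in N} \kappa_\nu w_\nu \]
on $\R_+^{n+m}$ for some $m \ge 0$, where $N \subset \Z^{n+m}$ is finite and $\kappa_\nu \in \cS_{n+m}$. We write $F_\ext$ for its first $n$ components and $F_\inn$ for the rest. A \define{steady state} is a point $(x,z)$ where $F_\inn = 0$. The circuit is \define{regular} if for each $x \in \R_+^n$ there is exactly one steady state $(x,z(x))$, and $\partial_z F_\inn$ is invertible there. Its \define{characteristic} is then $F_\ext(x,z(x))$.
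\end{defn}

A separated detailed balanced network gives a circuit $F = -v$, and we call the network regular if this circuit is. In any regular circuit $z(\one) = \one$, and $z(x)$ is a \define{Nash} map: that is, smooth and semialgebraic.

We can eliminate species in stages. Suppose a regular circuit has terminals $(x,t) \in \R_+^{n+k}$, and for each $x$ the last $k$ components of its characteristic have a unique zero $t$, which is nondegenerate. If we declare those $k$ terminals to be internal, the result is again regular, by the Schur complement formula for determinants.

Circuits are no more powerful than networks:

\begin{lem}
\label{lem:bimolecular}
For any regular circuit there is a regular bimolecular detailed balanced network with equilibrium $\one$ and the same characteristic. Its species include those of the circuit, with the same steady state concentrations.
\end{lem}

\begin{proof}
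By elimination in stages, it suffices to treat a circuit $\sum \kappa_\nu w_\nu$ with no internal species. We introduce `helper' species one at a time, each by a reaction
\[ 0 \rev H, \qquad A + H \rev 0 \qquad \textrm{or} \qquad A + B \rev H \]
with rate constants $1$, where $A,B$ are terminals or earlier helpers. When these reactions are balanced, $h$ equals $1$, $1/a$ or $ab$. Any finite list of Laurent monomials in $x$ can be obtained this way.

Now consider a cycle of reactions
\[ U_{j-1} + A_j \rev U_j + B_j, \qquad j = 1,\dots,r, \]
where step $j$ has rate constant $k_j$ in both directions, $U_0 = U_r$ is a helper, and $U_1,\dots,U_{r-1}$ occur nowhere else. First come zero or more `catalytic' steps, in which $A_j = B_j$ is a helper. Then come `exchange' steps, in which one of $A_j,B_j$ is a terminal and the other is absent, with its concentration read as $1$. Given $\nu \ne 0$, choose the exchange steps so that $\sum_j (A_j - B_j) = \nu$.

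If $m_j = \prod_{l \le j} a_l/b_l$, the net rate of step $j$ is
\[ k_j a_j m_{j-1} \left( \frac{u_{j-1}}{m_{j-1}} - \frac{u_j}{m_j} \right). \]
This is Ohm's law for resistors in series, with potentials $u_j/m_j$. So for any positive concentrations of the terminals and helpers, $U_1,\dots,U_{r-1}$ have a unique steady state, which is positive and nondegenerate. In this state every step runs at the rate
\[ J = \frac{u_0 (1 - x^{-\nu})}{\sum_j (k_j a_j m_{j-1})^{-1}}. \]
The cycle then draws the inflow $J\nu$ and has no net effect on any helper. Once all cycles are eliminated, the equations for the helpers involve only their defining reactions. The stoichiometric matrix of these reactions and the Jacobian of their net rates, both restricted to the helpers, are triangular with nonzero diagonal. So the network is regular, and the helpers take their intended values.

Put $k_j = 1$ in the exchange steps. Their contribution to the denominator of $J$ is a fixed Laurent polynomial $\rho \ne 0$ with nonnegative coefficients. The catalytic steps can contribute any Laurent polynomial with nonnegative coefficients. Write $\kappa_\nu = p/(1+p')$ where $p,p'$ are such Laurent polynomials, and let the catalytic steps contribute $\rho p'$. For each term $\gamma x^a$ of $p\rho$, use one copy of this cycle with $u_0 = x^{a+\nu}$ and all rate constants multiplied by $\gamma$. Together these copies draw the inflow $p\rho \, w_\nu/(\rho + \rho p') = \kappa_\nu w_\nu$.
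\end{proof}

To remove internal species we use a version of the classical star--mesh transform. A related reduction, which removes complexes rather than species, appears in \cite{SRJ}.

\begin{lem}
\label{lem:starmesh}
For any circuit $F$ there are a finite set $N \subset \Z^n$ and functions $h_\nu \in \cS_{n+m}$ such that
\[ F_\ext(x,z) = \sum_{\nu \in N} h_\nu(x,z) \, w_\nu(x) \]
at every steady state. If $F$ is regular, then for each $k = 1,\dots,m$ its steady states also obey an equation
\begin{equation}
\label{eq:mean}
z_k^d = \frac{\sum_j \lambda_j m_j}{\sum_j \lambda_j}
\end{equation}
where $d \ge 1$, $\lambda_j \in \cS_{n+m}$, and the $m_j$ are Laurent monomials in $x,z_1,\dots,z_{k-1}$.
\end{lem}

\begin{proof}
We treat $k = m,\dots,1$ in turn. Suppose that on the set of steady states $F = \sum \kappa_\nu w_\nu$, with $\kappa_\nu \in \cS_{n+m}$ and no $\nu$ involving $z_{k+1},\dots,z_m$. If no $\nu$ involves $z_k$, we pass to the next step. Otherwise, replace those $\nu$ that do by integer multiples $\nu_j$ having a common $z_k$-coordinate $d > 0$. Their terms become $\lambda_j (z_k^d - m_j)\nu_j$, with $\lambda_j$ and $m_j$ as in the statement. The $z_k$-component of $F$ vanishes at a steady state, and this gives \eqref{eq:mean}. Hence, with $\Lambda = \sum_j \lambda_j$,
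\[ \sum_j \lambda_j (z_k^d - m_j)\nu_j
= \sum_{j < l} \frac{\lambda_j \lambda_l}{\Lambda} (m_l - m_j)(\nu_j - \nu_l)
= \sum_{j < l} \frac{\lambda_j \lambda_l m_j}{\Lambda} \, w_{\nu_j - \nu_l}. \]
The vectors $\nu_j - \nu_l$ do not involve $z_k$, so we can continue.

It remains to see that no step is skipped when $F$ is regular. In this case the matrix $\partial_z F_\inn(\one) = \sum \kappa_\nu(\one) \, \nu_\inn \nu_\inn^T$ is invertible. So the span of the original vectors $\nu$ contains a vector whose internal part is the $k$th basis vector. Each step simply intersects this span with a coordinate hyperplane, so that vector is still in the span when we reach $z_k$.
\end{proof}

It is essential here that one finite set $N$ serves for all $x$.

\begin{defn}
A map $f \maps \R_+^n \to \R^n$ obeys the \define{finite second law} if there is a finite set $N \subset \Z^n$ such that, for all $x \ne \one$, $f(x)$ lies in the interior of the convex cone spanned by $\{\nu \in N : \nu \cdot \log x > 0\}$.
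\end{defn}

\begin{lem}
\label{lem:necessary}
Suppose a detailed balanced network, not necessarily regular, has a smooth characteristic $f$ whose only zero is $\one$. Then $f$ is semialgebraic, $Df(\one)$ is symmetric and positive definite, and $f$ obeys the finite second law.
\end{lem}

\begin{proof}
The graph of $f$ is a black box, so it is semialgebraic. An equilibrium is a steady state with zero flow, so its terminal concentrations are $\one$. We rescale the internal ones to be $\one$ too, and apply Lemma \ref{lem:starmesh} to $F = -v$. The resulting set $N$ spans $\R^n$, since $f(x) = 0$ whenever $\log x$ is orthogonal to $N$.

Let $U \subseteq \R^m$ be spanned by the internal parts of the reaction vectors. The map $(x,u) \mapsto F_\inn(x,e^u)$ sends $\R_+^n \times U$ to $U$, and its derivative in $u$ at $(\one,0)$ is positive definite on $U$. So a smooth family of steady states $(x,z(x))$, defined for $x$ near $\one$, passes through the equilibrium. Differentiating along it gives $Df(\one) = \sum_{\nu \in N} h_\nu(\one) \, \nu\nu^T$, which is symmetric and positive definite.

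By splitting terms we may assume $N = -N$. For $x \ne \one$, the vector $f(x)$ is a combination with strictly positive coefficients of all $\nu \in N$ with $\nu \cdot \log x > 0$. Choose $\mu \in N$ maximizing $\mu \cdot \log x$. The vectors $2\mu + \nu$ with $\nu \in N$ all pair positively with $\log x$, and $2\mu$ is interior to their convex hull. So the finite second law holds with the set $N \cup \{2\mu + \nu : \mu,\nu \in N\}$.
\end{proof}

To see the force of finiteness, consider
\[ f(x_1,x_2) = \big( x_1 - 1, \; (x_1 - 2)^2 (x_2 - 1) \big). \]
This describes a valve that shuts off the second flow when $x_1 = 2$. It is polynomial, $Df(\one)$ is the identity, and $f(x) \cdot \log x > 0$ for $x \ne \one$. But fix a finite set $N$ and take $x = (2,x_2)$ with $x_2$ large. Every $\nu \in N$ with $\nu \cdot \log x > 0$ then has $\nu_2 \ge 0$, so $f(x) = (1,0)$ is not interior to their cone. No detailed balanced network is a perfect valve of this kind.

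\section{Computing without fuel}
\label{sec:compute}

For the converse we need coefficients $\kappa_\nu$ that are not subtraction-free. These will be supplied by internal species.

\begin{defn}
A regular circuit with steady states $(x,z(x))$ \define{computes} the functions $s(x,z(x))$ with $s \in \cS_{n+m}$. Let $\cC_n$ be the set of functions computed by regular circuits with $n$ terminals, and let $\cA_n$ be the set of differences of such functions.
\end{defn}

We can connect regular circuits in parallel, sharing their terminals, keeping their internal species apart, and adding their vector fields. Thus any finitely many elements of $\cC_n$ are computed by a single circuit. It follows that $\cC_n$ is closed under addition, multiplication and division, and that $\cA_n$ is a ring of Nash functions containing the Laurent polynomials. Adding an unused terminal shows that $\cC_n \subseteq \cC_{n+1}$.

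\begin{lem}
\label{lem:average}
Every $\psi \in \cC_n$ with $\psi(\one) = 1$ is a finite sum $\sum_j \lambda_j x^{a_j}$ with $a_j \in \Z^n$, $\lambda_j \in \cC_n$ and $\sum_j \lambda_j = 1$. The ideal of functions in $\cA_n$ vanishing at $\one$ is generated by $x_1 - 1, \dots, x_n - 1$.
\end{lem}

\begin{proof}
Call such a sum an average. Averages are closed under products, and under convex combinations with weights in $\cC_n$. They are closed under reciprocals, since $1/\psi = \sum_j (\lambda_j x^{a_j}/\psi) \, x^{-a_j}$. If $\psi \in \cC_n$ and $\psi^d$ is an average with $d \ge 2$, then so is $\psi$, because
\[ \psi = \frac{\psi^d + (\psi + \cdots + \psi^{d-1}) \cdot 1}{1 + (\psi + \cdots + \psi^{d-1})}. \]
By \eqref{eq:mean} and induction on $k$, each $z_k(x)$ in a regular circuit is therefore an average. Any $\psi \in \cC_n$ with $\psi(\one) = 1$ is a ratio of convex combinations of monomials in $x$ and some such $z(x)$, so it is an average too. Finally, $\psi - 1 = \sum_j \lambda_j (x^{a_j} - 1)$ lies in the ideal generated by the $x_k - 1$, and the second claim follows by linearity.
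\end{proof}

Let $N_0 \subset \Z^n$ consist of the basis vectors $e_i$ and their differences $e_i - e_j$ for $i < j$.

\begin{lem}
\label{lem:symmetric}
Let $\mathcal{R}$ be $\cA_n$ or the ring of Laurent polynomials. If $f \in \mathcal{R}^n$ has $f(\one) = 0$ and $Df(\one)$ symmetric, then $f = \sum_{\nu \in N_0} g_\nu w_\nu$ for some $g_\nu \in \mathcal{R}$. If $Df(\one) = 0$, we can arrange that $g_\nu(\one) = 0$.
\end{lem}

\begin{proof}
Let $\xi = x - \one$. In either ring the $\xi_k$ generate the ideal of functions vanishing at $\one$. Using this twice, $f - Df(\one)\xi$ is an $\mathcal{R}$-linear combination of the fields $\xi_j \xi_k e_i$. If $E_{ij} = e_i e_j^T + e_j e_i^T$, then
\[ 2\xi_j \xi_k e_i = (\xi_k E_{ij} + \xi_j E_{ik} - \xi_i E_{jk}) \, \xi. \]
So $f = M\xi$ for a symmetric matrix $M$ over $\mathcal{R}$ with $M(\one) = Df(\one)$. Expand $M$ in the basis $\{\nu\nu^T : \nu \in N_0\}$ of the symmetric matrices. Since $\nu\nu^T\xi$ equals $w_\nu$ for $\nu = e_i$ and $x_j w_\nu$ for $\nu = e_i - e_j$, we are done.
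\end{proof}

A circuit draws current while it computes. The next lemma cancels this current, by slowing the computation down and then adjusting the other reactions.

\begin{lem}
\label{lem:cancel}
Let $\pi \maps \R^n \to \R^d$ be linear. Let $N \subset \Z^n$ be a finite set such that each $\pi w_\mu$, for $\mu \in \Z^n$, is a combination of the $\pi w_\nu$, for $\nu \in N$, with Laurent polynomial coefficients. Given $\psi \in \cC_n$ and $\kappa_\nu \in \cC_n$, there is a regular circuit that computes $\psi$ and whose characteristic $f$ obeys
\[ \pi f = \sum_{\nu \in N} \kappa_\nu \, \pi w_\nu. \]
\end{lem}

\begin{proof}
Choose a regular circuit $F$ computing $\psi$ and all the $\kappa_\nu$, and represent these by elements of $\cS_{n+m}$. By Lemma \ref{lem:starmesh} and our hypothesis, there are $h_\nu^\pm \in \cS_{n+m}$ such that
\[ \pi F_\ext = \sum_{\nu \in N} (h_\nu^+ - h_\nu^-) \, \pi w_\nu \]
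at every steady state. Let $\theta = (1 + \sum_\nu h_\nu^+/\kappa_\nu)^{-1}$. Then
\[ \kappa'_\nu = \kappa_\nu - \theta h_\nu^+ + \theta h_\nu^-
= \theta \kappa_\nu \Big( 1 + \sum_{\mu \in N, \, \mu \ne \nu} h_\mu^+/\kappa_\mu \Big) + \theta h_\nu^- \]
is subtraction-free, so $\theta F + \sum_\nu \kappa'_\nu w_{(\nu,0)}$ is a circuit. Its internal part is $\theta F_\inn$, so it is regular, with the same steady states as $F$. Its characteristic has the required form.
\end{proof}

This lets us use computed functions inside a feedback loop. Write points of $\R_+^{n+1}$ as $(x,t)$. Call $G \in \cA_{n+1}$ \define{passive} if it is a nonempty finite sum of terms $\kappa \, (t^d - x^a)$ with $\kappa \in \cC_{n+1}$, $d \ge 1$ and $a \in \Z^n$.

\begin{lem}
\label{lem:feedback}
Suppose $G$ is passive, and for each $x$ the function $G(x,\cdot)$ has a unique zero $\phi(x) \in \R_+$, which is simple. Then $\psi(x,\phi(x))$ is in $\cC_n$ for every $\psi \in \cC_{n+1}$.
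\end{lem}

\begin{proof}
For any Laurent monomial $m$ in $x$ we have
\[ t^d - x^a = \frac{1}{1+m} \, (t^d - x^a m) + \frac{m}{1+m} \, (t^d - x^a/m). \]
Applying this to one term of $G$ with $m = x^{-a}$ produces a term in $t^d - 1$, which we rewrite as a term in $t - 1$. Split that term into $n+1$ equal parts, keep one, and apply the identity to the others with $m = x_1,\dots,x_n$. So we may assume that $t - 1, t - x_1, \dots, t - x_n$ all occur in $G$. These generate the ideal of Laurent polynomials vanishing at $\one$.

Let $\pi$ be the last coordinate. Since $\pi w_{(-a,d)} = d \, x^{-a}(t^d - x^a)$, Lemma \ref{lem:cancel} gives a regular circuit with $n+1$ terminals that computes $\psi$ and whose characteristic has last component $G$. Declare the last terminal internal. The result is regular, with $t = \phi(x)$ in steady state, so it computes $\psi(x,\phi(x))$.
\end{proof}

We can now extract roots and, more surprisingly, subtract.

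\begin{lem}
\label{lem:closure}
The set $\cC_n$ contains:
\begin{enumerate}
\item[(a)] the positive root of $\sum_{i \in I} A_i t^i - \sum_{j \in J} A_j t^j$, whenever $I,J \subset \N$ are finite and nonempty, $\min I > \max J$, and all $A_i, A_j \in \cC_n$;
\item[(b)] $1 + g^2$, for every $g \in \cA_n$;
\item[(c)] every $g \in \cA_n$ that is positive on $\R_+^n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $A,B \in \cC_n$ have $A(\one) = B(\one)$ and $i > j$, then
\begin{equation}
\label{eq:binomial}
At^i - Bt^j = At^j \, (t^{i-j} - B/A)
\end{equation}
is passive, by Lemma \ref{lem:average} applied to $B/A$.

(a) By Descartes' rule of signs there is one positive root, and it is simple. After rescaling $t$ and the polynomial by constants, we may assume that $\sum_{i \in I} A_i(\one) = \sum_{j \in J} A_j(\one) = 1$. The polynomial then equals
\[ \sum_{i \in I, \, j \in J} \big( A_j(\one) A_i t^i - A_i(\one) A_j t^j \big), \]
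a sum of terms \eqref{eq:binomial}. Apply Lemma \ref{lem:feedback} with $\psi = t$.

(b) Write $g = A - B$ with $A,B \in \cC_n$, and let $\alpha = A(\one)$, $\beta = B(\one)$. Then
\[ \alpha t^2 - gt - \beta = (\alpha t^2 - At) + (Bt - \beta) \]
is passive. It has one positive root $\phi$, which is simple, so $\phi \in \cC_n$. Now $g = \alpha\phi - \beta/\phi$, so $1 + g^2 = p(\phi)/\phi^2$, where $p(t) = t^2 + (\alpha t^2 - \beta)^2$. This polynomial is positive on $[0,\infty)$, so it lies in $\cS_1$ by (A5).

(c) By (a), $\cC_n$ is closed under square roots. So by (b),
\begin{equation}
\label{eq:squares}
\mu a^2 + \eta = \eta \, \big( 1 + (a \sqrt{\mu/\eta})^2 \big) \in \cC_n
\qquad \textrm{for } \mu,\eta \in \cC_n, \; a \in \cA_n.
\end{equation}
After multiplying by an element of $\cC_n$, we may assume that $g$ is a polynomial in the steady state $c = (x,z(x))$ of a regular circuit. Introduce extra variables $\bar{c}_i$. The steady states are described by the polynomial conditions $c_i \ge 0$, $c_i \bar{c}_i = 1$ and $F_\inn = 0$, with denominators cleared. The Positivstellensatz (A6) thus gives an identity $\sigma g = 1 + \sigma'$ on $\R_+^n$, where $\sigma$ and $\sigma'$ are finite sums of terms $\mu a^2$ with $\mu \in \cC_n$ and $a \in \cA_n$. Writing $g = A - B$ as before, we get
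\[ g = \frac{\sigma' + A/B}{\sigma + 1/B}. \]
Both numerator and denominator lie in $\cC_n$, by repeated use of \eqref{eq:squares}.
\end{proof}

\section{Nash functions}
\label{sec:nash}

Next we show that $\cA_n$ contains every Nash function. We first approximate, and then use feedback to remove the error. The first step is modeled on Efroymson's approximation theorem for Nash functions \cite{Efroymson,Pecker}, but needs its own proof because our approximations must lie in $\cA_n$. We use the maximum norm on vectors and the associated norm on matrices.

\begin{lem}
\label{lem:dense}
For every continuous semialgebraic $\phi \maps \R_+^n \to \R$ and every $\eta \in \cS_n$, there is $a \in \cA_n$ with $|\phi - a| < \eta$ everywhere.
\end{lem}

\begin{proof}
Let $\cB$ be the set of continuous semialgebraic functions that can be so approximated for every $\eta$. Suppose $T$ is a continuous semialgebraic function on an open semialgebraic set $U \subseteq \R^k$, and $T \circ a \in \cB$ for all $a \in \cA_n^k$ with values in $U$. By Lemma \ref{lem:tube}, the same is then true for all $a \in \cB^k$ with values in $U$. Together with Lemma \ref{lem:closure}, this shows that $\cB$ is a ring, closed under reciprocals of positive functions, and under the roots in Lemma \ref{lem:closure}(a) when the $A_i, A_j$ are positive functions in $\cB$. Since $\sqrt{a^2 + \eta^2} \in \cA_n$ for $a \in \cA_n$, it is also closed under absolute values, and hence under maxima and minima.

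Fix $\phi$ and $\eta$. We claim that finitely many of the open sets $U_a = \{|\phi - a| < \eta\}$, with $a \in \cB$, cover $\R_+^n$. The lemma follows from this. Indeed, by (A2) each set in the cover is $\{\chi_a > 0\}$, for a function $\chi_a \ge 0$ built from polynomials by maxima and minima. Then $\sum \chi_a a / \sum \chi_a$ is in $\cB$ and within $\eta$ of $\phi$. So $\phi$ is within $2\eta$ of an element of $\cA_n$, and $\eta$ was arbitrary.

Suppose the claim fails. Then the complements of the $U_a$ belong to a maximal proper filter $\mathcal{U}$ of semialgebraic sets closed in $\R_+^n$. By maximality, any such set outside $\mathcal{U}$ is disjoint from a member of $\mathcal{U}$. In particular, if a finite union of such sets is in $\mathcal{U}$, one of them is. Let $L$ be the ring of continuous semialgebraic functions modulo agreement on a member of $\mathcal{U}$. It is totally ordered, with $[g] \ge 0$ when $\{g \ge 0\} \in \mathcal{U}$. Let $K \subseteq L$ be the image of $\cB$.

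If $[g] > 0$, then $g$ is positive on a member of $\mathcal{U}$, and by Lemma \ref{lem:tube} it is bounded below there by some $\delta \in \cS_n$. So $[g]$ is represented by the positive function $\max(g,\delta)$, which is in $\cB$ if $g$ is. It follows that $L$ and $K$ are ordered fields. It also follows that a polynomial over $K$ whose nonzero coefficients change sign exactly once has a positive root in $K$.

We deduce that $K$ is real closed, by an argument in the spirit of Thom's lemma. If it is not, take $r \notin K$ of least degree $d$ in the real closure of $K$, and let $p$ be its minimal polynomial. All roots of $p',\dots,p^{(d-1)}$ in the real closure lie in $K$. So there are $s_0 < r < s_1$ with $s_0,s_1 \in K$ such that none of these derivatives vanishes on $(s_0,s_1)$. Define the Bernstein coefficients $\beta_i$ of $p$ by
\begin{equation}
\label{eq:bernstein}
(1+t)^d \, p\Big( \frac{s_0 + s_1 t}{1+t} \Big) = \sum_{i=0}^d \binom{d}{i} \beta_i t^i,
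\end{equation}
and those of $p^{(k)}$ in the same way, using its degree $d-k$. The first and last coefficients of $p^{(k)}$ are its values at $s_0$ and $s_1$. Their successive differences are positive multiples of the coefficients of $p^{(k+1)}$. By downward induction on $k \ge 1$, the coefficients of $p^{(k)}$ are therefore monotone, and either all $\ge 0$ or all $\le 0$. So the $\beta_i$ are monotone. As $p$ is strictly monotone on $[s_0,s_1]$ and vanishes at $r$, the signs of $\beta_0$ and $\beta_d$ are opposite. Thus \eqref{eq:bernstein} has a positive root in $K$, so $p$ has a root in $K$. This is impossible, since $p$ is irreducible and $d \ge 2$.

Next, $[\phi]$ is algebraic over $K$. To see this, take $Z \in \mathcal{U}$ of least dimension, and apply (A3) to $\phi$ on $Z$. The closure $\overline{Z}_i$ in $\R_+^n$ of some piece belongs to $\mathcal{U}$, and $p_i(x,\phi(x)) = 0$ on it. Within $\overline{Z}_i$, the coefficients of $p_i(x,\cdot)$ can all vanish only on $\overline{Z}_i \setminus Z_i$, whose dimension is less than that of $Z$. So they are not all zero in $K$.

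A real closed field has no proper ordered algebraic extension, so $[\phi] \in K$. Thus $\phi$ agrees with some $a \in \cB$ on a member of $\mathcal{U}$. That member misses the complement of $U_a$, which is a contradiction.
\end{proof}

With this we can turn signed combinations into positive ones. Inequalities between vectors are meant componentwise.

\begin{lem}
\label{lem:positive}
Let $W$ be a $d \times k$ matrix over $\cA_n$, and let $g \in \cA_n^k$ have $g(\one) > 0$. Suppose that for each $x \ne \one$, the vector $W(x)g(x)$ is interior to the cone spanned by the columns of $W(x)$. Then $Wg = W\kappa$ for some $\kappa \in \cC_n^k$.
\end{lem}

\begin{proof}
For $x \ne \one$ the matrix $W(x)$ has rank $d$, and the equation $W(x)\lambda = W(x)g(x)$ has a solution $\lambda > 0$. Among the positive solutions, exactly one minimizes $\sum_j (\lambda_j + 1/\lambda_j)$. This minimizer is semialgebraic in $x$. It is also continuous, by the implicit function theorem applied to the Lagrange equations, because the Hessian is positive definite and $W(x)$ has rank $d$. Since $g > 0$ near $\one$, we can splice it with $g$ using a continuous semialgebraic cutoff. We obtain a continuous semialgebraic $\lambda > 0$ on all of $\R_+^n$, with $W\lambda = Wg$ everywhere and $\lambda = g$ near $\one$.

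Let $\Delta = \det(WW^T)$ and $\Pi = \Delta \cdot 1 - W^T \mathrm{adj}(WW^T) \, W$. This matrix has entries in $\cA_n$, obeys $W\Pi = 0$, and acts as multiplication by $\Delta$ on the kernel of $W$. The map $\mu = (\lambda - g)/\Delta$, extended by zero at $\one$, is continuous and semialgebraic, and $g + \Pi\mu = \lambda > 0$. By Lemmas \ref{lem:tube} and \ref{lem:dense}, there is $\mu' \in \cA_n^k$ with $\kappa = g + \Pi\mu' > 0$. Then $W\kappa = Wg$, and $\kappa \in \cC_n^k$ by Lemma \ref{lem:closure}(c).
\end{proof}

\begin{lem}
\label{lem:implicit}
Suppose $G \in \cA_{n+1}$ has $G(\one) = 0$ and $\partial_t G > 0$ everywhere, and $G(x,\cdot)$ has a zero $\phi(x) \in \R_+$ for each $x$. Then $G$ is passive, and $\psi(x,\phi(x))$ is in $\cA_n$ for every $\psi \in \cA_{n+1}$.
\end{lem}

\begin{proof}
The function $\phi$ is Nash, with $\phi(\one) = 1$. Choose an integer $\ell > \sum_k |\partial_k \phi(\one)|$ so large that
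\begin{equation}
\label{eq:growth}
|\log \phi(x)| < \ell \, \max_k |\log x_k| \qquad \textrm{for } x \ne \one.
\end{equation}
This is possible near $\one$ by smoothness, and elsewhere by the bound in Lemma \ref{lem:tube} applied to $\phi$ and $1/\phi$. Let $W$ be the row with entries $t - 1$ and $t - x_k^{\pm \ell}$ for $k = 1,\dots,n$. Since $x_k^\ell - 1$ is a unit times $x_k - 1$, Lemma \ref{lem:average} shows that these entries generate the ideal $\mathfrak{m} \subset \cA_{n+1}$ of functions vanishing at $\one$.

The gradient of $\phi$ at $\one$ is a convex combination of $0$ and the vectors $\pm \ell e_k$ with all weights positive. So $dG = \sum_j \gamma_j \, dW_j$ at $\one$, for some constants $\gamma_j > 0$. Then $G - \sum_j \gamma_j W_j$ vanishes to second order, so it lies in $\mathfrak{m}^2$. Hence $G = Wg$ for some $g$ with entries in $\cA_{n+1}$ and $g(\one) = \gamma > 0$.

Now let $(x,t) \ne \one$. If $x = \one$, all entries of $W$ equal $t-1$, which has the same nonzero sign as $G$. If $x \ne \one$, then \eqref{eq:growth} shows that $W$ has a positive entry when $G \ge 0$ and a negative entry when $G \le 0$. In either case $G$ is interior to the cone spanned by the entries of $W$. So $G$ is passive by Lemma \ref{lem:positive}, and Lemma \ref{lem:feedback} applies.
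\end{proof}

\begin{thm}
\label{thm:nash}
The ring $\cA_n$ consists of all Nash functions on $\R_+^n$, and $\cC_n$ consists of all positive ones.
\end{thm}

\begin{proof}
By Lemma \ref{lem:closure}(c) we need only show that every Nash function is in $\cA_n$. Given one, take $\Phi \maps \R_+^n \to \R^m$ and $p(x,\zeta)$ as in the Artin--Mazur theorem (A7). It suffices to show that $\Phi \in \cA_n^m$.

Along the graph of $\Phi$, the matrix $J = \partial_\zeta p$ has the Nash left inverse $(J^T J)^{-1} J^T$. Approximating this using Lemmas \ref{lem:tube} and \ref{lem:dense}, we get a matrix $Q$ over $\cA_n$ such that
\[ \| 1 - Q(x) \, \partial_\zeta p(x,\zeta) \| < 1/4 \]
when $\zeta = \Phi(x)$. By Lemma \ref{lem:tube}, there is $\delta \in \cS_n$ such that this holds whenever $|\zeta - \Phi(x)| < 2\delta(x)$. Choose $\Phi_1 \in \cA_n^m$ within $\delta/16$ of $\Phi$, and let
\[ \Phi_0 = \Phi_1 + \frac{\delta}{\delta(\one)} \, \big( \Phi(\one) - \Phi_1(\one) \big). \]
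Then $y^* = (\Phi - \Phi_0)/\delta$ has $|y^*| < 1/8$ and $y^*(\one) = 0$. For $y \in (-1,1)^m$ define
\[ \Psi(x,y) = y - \delta(x)^{-1} Q(x) \, p\big(x, \, \Phi_0(x) + \delta(x) y\big). \]
We identify this cube with $\R_+^m$ by $y_i = (t_i - 1)/(t_i + 1)$. Then:
\begin{itemize}
\item the components of $\Psi$ lie in $\cA_{n+m}$;
\item $\Psi$ is $\frac{1}{4}$-Lipschitz in $y$, with fixed point $y^*(x)$;
\item $\Psi(\one,0) = 0$, and $|\Psi| \le \frac{1}{8} + \frac{1}{4} \cdot \frac{9}{8} < \frac{1}{2}$.
\end{itemize}

We show by induction on $m$ that the fixed point of any such map lies in $\cA_n^m$. The case $m = 0$ is trivial. Write $y = (y',y_m)$. The function $G = y_m - \Psi_m$ has $\partial G/\partial y_m \ge 3/4$, and changes sign as $y_m$ runs over $(-1,1)$. Let $y_m = \chi(x,y')$ be its zero, so $\chi(\one,0) = 0$. By Lemma \ref{lem:implicit}, $\chi$ lies in $\cA_{n+m-1}$, as do the functions
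\[ \Psi'_i(x,y') = \Psi_i(x,y',\chi(x,y')), \qquad i < m. \]
If $y'$ changes by $\Delta y'$, then $|\Delta\chi| \le \frac{1}{4} \max(|\Delta y'|,|\Delta\chi|)$, so $|\Delta\chi| \le \frac{1}{4}|\Delta y'|$. Thus $\Psi'$ is again $\frac{1}{4}$-Lipschitz, is bounded by $\frac12$ and vanishes at $(\one,0)$. Its fixed point consists of the first $m-1$ components of $y^*$, which therefore lie in $\cA_n$. For the last component, if $m = 1$ it is $\chi$, and if $m > 1$ we repeat the argument with the coordinates permuted.

So $\Phi = \Phi_0 + \delta y^*$ is in $\cA_n^m$.
\end{proof}

In fact, every positive Nash function $\phi$ is the steady state concentration of a single species in a regular bimolecular detailed balanced network. We can rescale so that $\phi(\one) = 1$. Then $t - \phi$ is passive by Lemma \ref{lem:average}, and we apply Lemma \ref{lem:bimolecular} to the circuit built in Lemma \ref{lem:feedback}.

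\section{The synthesis theorem}
\label{sec:synthesis}

All the pieces are now in place.

\begin{thm}
\label{thm:main}
Let $f \maps \R_+^n \to \R^n$ be a smooth map whose only zero is $\one$. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is the characteristic of a detailed balanced network;
\item[(b)] $f$ is the characteristic of a regular bimolecular detailed balanced network;
\item[(c)] $f$ is semialgebraic, $Df(\one)$ is symmetric and positive definite, and $f$ obeys the finite second law.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Lemma \ref{lem:necessary}. So assume (c). The finite second law survives any enlargement of its set $N$, so we may assume $N_0 \subseteq N$.

The convex cone spanned by the matrices $\nu\nu^T$ with $\nu \in \Z^n$ is dense in the cone of positive semidefinite matrices. It therefore contains every positive definite matrix, including $Df(\one) - \epsilon \sum_{\nu \in N} \nu\nu^T$ for small $\epsilon > 0$. Enlarging $N$ once more, we obtain
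\[ Df(\one) = \sum_{\nu \in N} \gamma_\nu \, \nu\nu^T, \qquad \gamma_\nu > 0. \]
By Theorem \ref{thm:nash}, $f \in \cA_n^n$. The field $f - \sum \gamma_\nu w_\nu$ vanishes to second order at $\one$, so Lemma \ref{lem:symmetric} gives $f = \sum_{\nu \in N} g_\nu w_\nu$ with $g_\nu \in \cA_n$ and $g_\nu(\one) = \gamma_\nu$.

When $\nu \cdot \log x > 0$, the vector $w_\nu(x)$ is a positive multiple of $\nu$. So the finite second law lets us apply Lemma \ref{lem:positive} to the matrix with columns $w_\nu$, and we get
\[ f = \sum_{\nu \in N} \kappa_\nu w_\nu, \qquad \kappa_\nu \in \cC_n. \]
Since $N_0 \subseteq N$, Lemma \ref{lem:symmetric} for Laurent polynomials shows that Lemma \ref{lem:cancel} applies with $\pi$ the identity. Thus $f$ is the characteristic of a regular circuit, and Lemma \ref{lem:bimolecular} gives (b).
\end{proof}

With one terminal we can always take $N = \{1,-1\}$. So in this case the characteristics vanishing only at $1$ are precisely the Nash functions that have the sign of $x - 1$ and obey $f'(1) > 0$. The solution of $f^5 + f = x - 1$ is one of these.

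When a network has conservation laws its flows may be confined to a subspace $V \subset \R^n$, and its characteristic then has many zeros. We can cover this case too if we settle for approximation. Then only the ordinary second law remains.

\begin{thm}
\label{thm:approx}
Let $V \subseteq \R^n$ be spanned by integer vectors, and let $f \maps \R_+^n \to V$ be continuous. Then $f$ is a locally uniform limit of $V$-valued characteristics of detailed balanced networks with equilibrium $\one$ if and only if $f(x) \cdot \log x \ge 0$ for all $x$. The networks can be taken regular and bimolecular.
\end{thm}

\begin{proof}
The inequality is necessary by Lemma \ref{lem:starmesh}. Assume it holds, and fix $\epsilon > 0$ and a compact set $E \subset \R_+^n$.

If $\log x_0$ is orthogonal to $V$, then $f(x_0) = 0$, as we see by putting $\log x = \log x_0 - s f(x_0)$ and letting $s \downarrow 0$. Otherwise $f(x_0)$ lies in the half-space $\{u \in V : u \cdot \log x_0 \ge 0\}$, where the positive multiples of the vectors $w_\nu(x_0)$ with $\nu \in V \cap \Z^n$ are dense. In either case there are $\gamma > 0$ and $\nu \in V \cap \Z^n$ with $|f - \gamma w_\nu| < \epsilon$ near $x_0$.

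A partition of unity now gives finitely many continuous, compactly supported functions $\kappa_\nu \ge 0$ with $|f - \sum \kappa_\nu w_\nu| < \epsilon$ on $E$. Add a small positive constant to each $\kappa_\nu$, and replace it by a Bernstein polynomial of high degree in the variables $x_i/(1+x_i)$. The estimate still holds, and the coefficients are now subtraction-free. Apply Lemma \ref{lem:bimolecular}.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The oldest relative of our results is the inverse problem of reaction kinetics, which asks which polynomial vector fields come from networks of a given kind \cite{CJSTTY,HT}. There every species is visible, whereas a black box may hide as many as we please. Closer to Theorems \ref{thm:full} and \ref{thm:nash} is the work of Hemery and Fages \cite{HF}, who extended that of Buisman et al.\ \cite{Buisman} by showing that mass action networks stabilize exactly the algebraic functions. The encodings in Theorem \ref{thm:full}, which name monomials and write real numbers as differences, are standard in that literature. What that theorem adds is control of the entire steady state relation, flows included. Hemery and Fages use irreversible reactions and select a branch of an algebraic function by initial conditions. Theorem \ref{thm:nash} uses detailed balanced reactions and leaves no other positive steady states. On the other hand, their outputs are stable, and we make no claim about stability.

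It is known that the steady state dissipation of an open detailed balanced network is carried by effective reactions among its terminals \cite{AFE,PE}. Lemma \ref{lem:starmesh} is a version of this in which every effective reaction has a positive coefficient. In the other direction, Franco and Vel\'azquez \cite{FV} obtain kinetic systems without detailed balance from detailed balanced ones by freezing the concentrations of extra species, which act as fuel. Theorem \ref{thm:main} permits no extra terminals, and accounts for every flow across the boundary. We know of no earlier exact characterization of the nonlinear characteristics that are possible under these rules.

Two problems are left open here. One is to classify the black boxes of detailed balanced networks that are not graphs of smooth maps. The other is to find an exact version of Theorem \ref{thm:approx}, for characteristics with a whole variety of equilibria.

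\appendix
\section{Semialgebraic geometry}
\label{sec:appendix}

A subset of $\R^n$ is \define{semialgebraic} if it is a finite Boolean combination of sets $\{p > 0\}$ with $p$ a polynomial, and a map is semialgebraic if its graph is. We use the following results. Apart from (A5), they can be found in Chapters 2, 4 and 8 of \cite{BCR}.

\begin{enumerate}
\item[(A1)] (Tarski--Seidenberg.) Projections of semialgebraic sets are semialgebraic, and hence so are all sets defined from them by first-order formulas. Every semialgebraic set is a projection of a real algebraic set.
\item[(A2)] (Finiteness theorem.) An open semialgebraic subset of $\R^n$ is a finite union of sets $\{p_1 > 0, \dots, p_k > 0\}$ with the $p_i$ polynomials.
\item[(A3)] If $\phi \maps Z \to \R$ is semialgebraic, there are a finite partition of $Z$ into nonempty semialgebraic sets $Z_i$ and polynomials $p_i(x,t)$ such that, for each $x \in Z_i$, $p_i(x,\cdot)$ is a nonzero polynomial vanishing at $\phi(x)$. Like any nonempty semialgebraic set, $Z_i$ obeys $\dim(\overline{Z}_i \setminus Z_i) < \dim Z_i$.
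\item[(A4)] A continuous semialgebraic function on a closed semialgebraic subset of $\R^n$ is bounded in absolute value by $C(1 + |x|)^k$ for some $C$ and $k$.
\item[(A5)] (P\'olya \cite{Polya}.) If $p \in \R[t]$ is positive on $[0,\infty)$, then $(1+t)^k p(t)$ has nonnegative coefficients for some $k$.
\item[(A6)] (Krivine--Stengle Positivstellensatz.) Let $Z \subseteq \R^n$ be defined by finitely many polynomial equations and polynomial inequalities $g_i \ge 0$. If a polynomial $p$ is positive on $Z$, then $\sigma p = 1 + \sigma'$ on $Z$, where $\sigma,\sigma'$ are finite sums of terms, each the square of a polynomial times a possibly empty product of the $g_i$.
\item[(A7)] (Artin--Mazur.) For any Nash function $\phi$ on $\R_+^n$ there is a Nash map $\Phi \maps \R_+^n \to \R^m$ such that $\phi(x)$ is a polynomial in $(x,\Phi(x))$, and the graph of $\Phi$ is an open subset of a nonsingular $n$-dimensional algebraic set in $\R^{n+m}$. Generators for the ideal of that set form a polynomial map $p(x,\zeta)$ that vanishes on the graph, with $\partial_\zeta p$ of rank $m$ there.
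\end{enumerate}

We need (A4) in a form adapted to the open orthant.

\begin{lem}
\label{lem:tube}
Let $g$ be a continuous semialgebraic function on a semialgebraic set closed in $\R_+^n$. Then $|g| \le C \big( \sum_i (x_i + 1/x_i) \big)^k$ for some $C$ and $k$. If $g$ is positive, it is bounded below by an element of $\cS_n$.

Moreover, let $\phi \maps \R_+^n \to \R^d$ be continuous and semialgebraic, and let $O \subseteq \R_+^n \times \R^d$ be an open semialgebraic set containing its graph. Then there is $\delta \in \cS_n$ such that $(x,y) \in O$ whenever $|y - \phi(x)| < \delta(x)$.
\end{lem}

\begin{proof}
The map $x \mapsto (x,1/x)$ embeds $\R_+^n$ as a closed semialgebraic subset of $\R^{2n}$, so the upper bound follows from (A4). Applying it to $1/g$ gives the lower bound. For the last claim, apply the lower bound to the distance from $(x,\phi(x))$ to the complement of $O$ in $\R^{n+d}$.
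\end{proof}

\end{document}
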